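\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1:}}
\newcommand{\pf}{\par\smallskip\noindent{\sl Proof:} }

\title{Mass Generation in the large $N$ $\sigma$-Model\\ without Large Field Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kopper's theorem on the two-dimensional $O(N)$
$\sigma$-model with ultraviolet cutoff: for large finite $N$ the two-point
function has a thermodynamic limit, and it decays at least at the rate given by
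the gap equation. We write the auxiliary field as a sum of independent pieces and
interpolate only the determinant. One stability bound then holds throughout the
expansion, and no distinction between small and large fields is needed. The decay
rate follows from Carleman's inequality.
\end{abstract}

\section{Introduction}

The subject of this paper is the $N$-component field in two Euclidean dimensions
with formal Lagrangian
\begin{equation}\label{lag}
{\cal L}=\frac{N}{2\lambda}\Big\{(\partial\phi)^2+\frac K4(\phi^2-1)^2\Big\}.
\end{equation}
The $1/N$-expansion predicts that $\phi$ acquires a mass $m$, fixed to leading
order by a gap equation. Kopper [1] confirmed this in the presence of an
ultraviolet cutoff. For $2/\pi<\lambda<\pi$, $K$ of order one and $N$ large, he
showed that the infinite volume two-point function exists and is bounded by
$O(1)e^{-m'|x-y|}$, with $m'=m(1+o(N^{-1/10}))$.\footnote{The exponent is printed
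as $+1/10$ in [1], equ.\ (172). The proof there shows that $-1/10$ is meant.}
He also remarked that the cutoff should allow $m'=m$. We prove the theorem for the
same regularized model, with $m'=m$, for all $0<\lambda\le\pi$ and $K>0$. No
estimate from [1] is used.

After integration over $\phi$ one is left with a Gaussian field $\tau$ and an
inverse power of a Fredholm determinant. This weight is close to $1$ locally for
typical $\tau$. For large $\tau$ it grows almost fast enough to cancel the
Gaussian density. In [1] the covariance and the determinant are interpolated
separately, so the global balance between them cannot be used. This leads to a
hierarchy of large field regions, corridors around them, and a covariance which
depends on the regions. Three observations let us do without all of these.

a) We write $\tau=\sum_j\tau_j$, where $\tau_j$ is generated by the white noise in
the $j$-th unit square. The $\tau_j$ are independent, so the measure needs no
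interpolation. We interpolate the determinant in the labels $j$ rather than in
position space. This acts on the dangerous quadratic form as a Schur multiplier,
which cannot increase its norm (Lemma 2).

b) Derivatives are estimated on Cauchy circles whose radii shrink when the field
is large. One estimate then covers all fields (Lemma 3).

c) Conjugation by an exponential does not change a determinant. Carleman's
inequality turns this fact into decay of the resolvent, again for all fields
(Lemma 4).

The model and the general plan are those of [1]: a forest formula [2,3], whose
derivatives are evaluated by Cauchy integrals. The latter device is traced in [1]
to Spencer and to Iagolnitzer and Magnen. Passing to white noise before a cluster
expansion is familiar from Balaban's renormalization group, see [4]. Combining the
forest formula with copies of a field and with norm bounds on resolvents is the
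idea of the loop vertex expansion [5], which in its usual form needs a small
coupling. Tree expansions which preserve a stability bound are classical, see [6]
and the references there. We also use the conjugation of Combes and Thomas [7],
Carleman's inequality [8], and the polymer equations of Gruber and Kunz [9]. Our
contribution is the way a)--c) fit together. The only results quoted without proof
are the forest formula and textbook facts on Gaussian integrals and on
determinants [10].

For the nearest neighbour lattice model, a mass at large $N$ was obtained by
Kupiainen [11], and the free energy was studied by Ito and Tamura [12]. Exponential
decay in that model for all $N\ge3$ and all temperatures has recently been proved
in [13,14], and a short proof is given in [15]. These results concern lattice
ferromagnets. They do not cover the nonlocal continuum model of [1] or its decay
rate. Delgadino and Smith [16] treat (\ref{lag}) without ultraviolet cutoff and
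obtain a massive free field as $N\to\infty$. They leave the gap at finite $N$ open.

Section 2 defines the model and bounds its kernels. Section 3 contains the
estimates a)--c). In Section 4 we perform the expansion and then state and prove
the theorem.

\section{The Regularized Model and its Kernels}

Fix $0<\lambda\le\pi$ and $K>0$, and put $g=\sqrt{\lambda K/N}$. A translation
invariant operator, its symbol and its kernel are denoted by the same letter. The
regularizations are those of [1].

\st{UV1} The propagator of $\phi$ and the mass $m>0$ are defined by
\begin{equation}\label{gap}
C(p)=\frac1{p^2e^{p^2}+m^2},\qquad
C_0:=\int\frac{d^2p}{(2\pi)^2}\,C(p)=\frac1\lambda+\frac{2m^2}{\lambda K}.
\end{equation}
By monotonicity this gap equation has exactly one solution. It satisfies $m<1/2$,
since otherwise $te^t+m^2\ge e^t/4$ for $t\geq0$, and $C_0\le1/\pi\le1/\lambda$.
Hence there is a unique $m_*\in(m,1)$ with
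\[
m_*^2\,e^{-m_*^2}=m^2 .
\]
The bubble $\Pi$ is the operator with kernel $\Pi(x)=\frac{\lambda K}2C(x)^2$. It
is bounded and nonnegative.

\st{UV2} Let $f(p)$ be a smooth function of $p^2$ with
$f_-|p|^4\le f(p)\le f_+|p|^4$, where $0<f_-<f_+$, such that the kernel of
$1/(1+f)$ is supported in the unit disc. The free inverse covariance of the
auxiliary field is $v=1+(1+\Pi)f$.

\st{IR} The interaction is restricted to a square $\La$ centered at the origin,
with characteristic function $\chi$. Outside $\La$ the auxiliary field is damped
by the Gaussian factor $\exp(-R\int_{\R^2\setminus\La}\tau^2)$, $0\le R<\infty$.

\medskip
We absorb this factor and the quadratic part of the determinant in the Gaussian
measure. Its inverse covariance becomes
\begin{equation}\label{H}
H=v+\chi\Pi\chi+2R(1-\chi)\ \ge\ v\ \ge\ 1 .
\end{equation}
Only the restriction of the field to $\La$ enters the interaction. We realize it as
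$\tau=\chi H^{-1/2}\zeta$, where $\zeta$ is white noise on $\R^2$, and write $\E$
for the expectation over $\zeta$.

For real $\tau\in L^1(\R^2)$ the operator $A(\tau)=gC^{1/2}\tau C^{1/2}$ is
selfadjoint, with trace norm at most $gC_0\|\tau\|_{L^1}$. Fix $x,y\in\R^2$, put
$\varphi_x=C^{1/2}\delta_x\in L^2$, and define
\[
W(\tau)=\tfrac N2\Tr w(A(\tau)),\qquad w(t)=\log(1+it)-it-\tfrac12t^2,
\]
\[
G(\tau)=\big(\varphi_x,(1+iA(\tau))^{-1}\varphi_y\big).
\]
Thus $e^{-W}={\det}_3^{-N/2}(1+iA)$, where
\[
{\det}_2(1+L)=\det(1+L)\,e^{-\Tr L},\qquad
{\det}_3(1+L)={\det}_2(1+L)\,e^{\frac12\Tr L^2},
\]
and $G$ is the kernel of $(C^{-1}+ig\tau)^{-1}$ at $(x,y)$. Both $W$ and $G$ are
continuous on real $L^1$, and $|G|\le C_0$. For real $t$ we have
$w'(t)=-it^2/(1+it)$, and
\begin{equation}\label{w}
\re w(t)\ge-\tfrac12t^2,\qquad |w(t)|\le\tfrac13|t|^3 .
\end{equation}
The two-point function, as in [1], equs.\ (25)--(28), is
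\begin{equation}\label{S}
S^{\La,R}_2(x,y)=\frac{\E\,G(\tau)e^{-W(\tau)}}{\E\,e^{-W(\tau)}} .
\end{equation}
In [1] one lets first $R\to\infty$ and then $\La\uparrow\R^2$. We shall see that
the thermodynamic limit does not depend on $R$ at all.

From now on we fix $m'$ with $0\le m'<m_*$; the main case is $m'=m$. The letter
$c$ denotes positive constants which depend only on $\lambda,K,f,m'$, and ``$N$
large'' refers to a threshold depending only on the same data. For $j\in\Z^2$ let
$1_j$ be the characteristic function of $j+[0,1)^2$.

\st{Lemma 1} There is $\mu>0$, independent of $N,\La,R$, such that for all
$\xi\in\R^2$ and $j\in\Z^2$:\\
a) $|C(\xi)|\le c\,e^{-(m'+2\mu)|\xi|}$.\\
b) $\|1_jH^{-1/2}\delta_\xi\|\le c\,e^{-5\mu|\xi-j|}$.\\
c) $H^{-1/2}\delta_\xi$ converges in $L^2$ as $R\to\infty$ at fixed $\La$. It
converges to $(v+\Pi)^{-1/2}\delta_\xi$ along every sequence $(\La_n,R_n)$ with
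$\La_n\uparrow\R^2$.

\pf a) Suppose that $\sigma e^\sigma=-m^2$ and $\re\sigma>-m_*^2$. Then
$\im\sigma=m^2e^{-\re\sigma}\sin(\im\sigma)$ with $m^2e^{-\re\sigma}<1$, so
$\sigma$ is real. Thus $t=-\sigma$ satisfies $te^{-t}=m^2$ and $0<t<m_*^2$, which
is impossible. Since $\re(p+ia)^2=p^2-a^2$, it follows that $C(p+ia)$ is analytic
for $|a|<m_*$, with Gaussian decay in $p$. Shifting the contour gives a) whenever
$m'+2\mu<m_*$.

b) We claim that $\Pi$ and $v$ extend analytically to a strip, and that for real
$p$ and small $\eta\in\mathbb C^2$
\begin{equation}\label{strip}
|\Pi(p+\eta)-\Pi(p)|\le c|\eta|,\qquad |v(p+\eta)-v(p)|\le c|\eta|\,v(p).
\end{equation}
For $\Pi$ this follows from a). The function $U=(1+(p^2)^2)/(1+f)$ lies between two
positive constants on $\R^2$, and its Fourier transform has compact support. Hence
$U=U*\psi$, with $\psi$ the Fourier transform of a $C_c^\infty$ function. So $U$ is
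entire, and $|U(p+\eta)-U(p)|\le c|\eta|$ for $|\eta|\le1$. This gives
$|f(p+\eta)-f(p)|\le c|\eta|(1+f(p))$ for small $\eta$, and (\ref{strip}) follows.

For $t\ge0$ put $H_t=H+t^2$ and
\[
B_t(\eta)=H_t^{-1/2}\big\{v(p+\eta)-v(p)+\chi\,(\Pi(p+\eta)-\Pi(p))\,\chi\big\}H_t^{-1/2}.
\]
By (\ref{H}) and (\ref{strip}), $B_t$ is analytic and $\|B_t\|\le1/2$ for
$|\eta|\le\eta_0$, with $\eta_0>0$ independent of $t,\La,R$. By (\ref{H}) also
\[
\|H_t^{-1/2}\|\le c(1+t)^{-1},\qquad
\|H_t^{-1/2}\delta_\xi\|^2\le\int\frac{d^2p}{v(p)+t^2}\le c(1+t)^{-1}.
\]
For real $\eta$, conjugation with a plane wave gives
\[
1_j\,e^{-i\eta(\cdot-\xi)}H_t^{-1}\delta_\xi
=1_j\,H_t^{-1/2}(1+B_t(\eta))^{-1}H_t^{-1/2}\delta_\xi .
\]
Both sides are analytic in $\eta$, so we may take $\eta=ia$, with $a$ of length
$\eta_0$ in the direction of $j-\xi$. Then
$\|1_jH_t^{-1}\delta_\xi\|\le c(1+t)^{-3/2}e^{-\eta_0|\xi-j|}$. Now use
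$H^{-1/2}=\frac2\pi\int_0^\infty H_t^{-1}dt$ and take $5\mu\le\eta_0$.

c) In both cases $H^{-1}$ converges strongly. In the first case it decreases with
$R$. In the second case $H\varphi\to(v+\Pi)\varphi$ for $\varphi\in C_c^\infty$,
and $(v+\Pi)C_c^\infty$ is dense in $L^2$, so $H^{-1}\to(v+\Pi)^{-1}$. Hence
$H_t^{-1}=H^{-1}(1+t^2H^{-1})^{-1}$ converges strongly as well. We have
$\|H_t^{-1}\varphi\|\le\|v^{-1/2}\varphi\|$, and $\delta_\xi$ is a limit of $L^2$
functions in the latter norm. Therefore $H_t^{-1}\delta_\xi$ converges. Its norm is
at most $c(1+t)^{-3/2}$, so we may integrate over $t$. \qed

\section{Decomposition of the Field and Bounds}

We decompose $\tau$ according to the square from which the noise comes:
\[
\tau_j=\chi H^{-1/2}1_j\zeta,\qquad \tau_J=\sum_{j\in J}\tau_j\quad(J\subset\Z^2),
\qquad z_j=1+\int e^{4\mu|\xi-j|}\,|\tau_j(\xi)|\,d\xi .
\]
The fields $\tau_j$ are independent. By Lemma 1b), $\tau_j(\xi)$ is a centered
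Gaussian variable with standard deviation at most
$c\chi(\xi)e^{-5\mu|\xi-j|}$. In particular $\sum_j\E\|\tau_j\|_{L^1}<\infty$, and
$\tau_{\Z^2}=\tau$. Minkowski's inequality gives $(\E z_j^n)^{1/n}\le c\sqrt n$ for
$n\ge1$, and therefore
\begin{equation}\label{z}
\E\,e^{z_j^2/c}\le2 .
\end{equation}

Next we separate the size of $\tau_j$ from its shape:
\[
g\tau_j=\theta_j\beta_j\theta_j,\qquad \theta_j=(|\tau_j|/z_j)^{1/2},\qquad
\beta_j=g\,z_j\operatorname{sgn}\tau_j .
\]
Then $\int e^{4\mu|\xi-j|}\theta_j(\xi)^2d\xi\le1$. For $a\in\R^2$ with
$|a|\le m'$, the kernel $C^a(\xi)=e^{a\xi}C(\xi)$ is bounded by $ce^{-2\mu|\xi|}$.
Writing $\|\cdot\|_2$ for the Hilbert--Schmidt norm, we get from the triangle
inequality in the exponent
\begin{equation}\label{block}
\|\theta_jC^a\theta_k\|_2\le c\,e^{-2\mu|j-k|},\qquad
\|\theta_jC^a(\cdot-\xi)\|\le c\,e^{-2\mu|j-\xi|}.
\end{equation}
These bounds hold for every value of the field.

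We now define the interpolation. Let $X\subset\Z^2$ be finite, and let
$X_*=X\cup\{*\}$, where the extra label $*$ stands for the pair of sources $x,y$.
For a complex symmetric matrix $s$ indexed by $X_*$, define operators and vectors
in $\bigoplus_{j\in X}L^2(\La)$ by
\[
\Ga(s)_{jk}=s_{jk}\,\theta_jC\theta_k,\qquad \beta=\bigoplus_j\beta_j,\qquad
z=\bigoplus_jz_j,
\]
\[
u_j(\xi)=s_{*j}\,C(x-\xi)\theta_j(\xi),\qquad
u'_j(\xi)=s_{*j}\,\theta_j(\xi)C(\xi-y).
\]
Since $\theta_jC^{1/2}$ is Hilbert--Schmidt, $\Ga(s)$ is trace class. With
$(\cdot,\cdot)$ the bilinear pairing, set
\begin{align}
W_X(s)&=\tfrac N2\log{\det}_3(1+i\Ga(s)\beta),\label{WX}\\
G_X(s)&=C(x-y)-i\big(u,\beta(1+i\Ga(s)\beta)^{-1}u'\big).\label{GX}
\end{align}
Let ${\cal P}$ be the convex set of real positive semidefinite matrices with unit
diagonal. For $s\in{\cal P}$ we have $\Ga=\Ga(s)\ge0$, and $\Ga\beta$ has the same
nonzero eigenvalues as the selfadjoint operator $\Ga^{1/2}\beta\Ga^{1/2}$. So
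$1+i\Ga\beta$ is invertible, and we fix the branch in (\ref{WX}) by
$W_X(s)=\frac N2\Tr w(\Ga^{1/2}\beta\Ga^{1/2})$. For each value of the field,
$W_X$ and $G_X$ are analytic in a convex complex neighbourhood of ${\cal P}$.

The matrix ${\bf1}$ with all entries $1$ gives back the model. Indeed, with
$\Theta\varphi=(\theta_jC^{1/2}\varphi)_{j\in X}$ we then have
$\Ga=\Theta\Theta^*$, $\Theta^*\beta\Theta=A(\tau_X)$, $u=\Theta\varphi_x$ and
$u'=\Theta\varphi_y$. Using
$(1+i\Ga\beta)^{-1}\Theta=\Theta(1+iA(\tau_X))^{-1}$ we find
\begin{equation}\label{one}
W_X({\bf1})=W(\tau_X),\qquad G_X({\bf1})=G(\tau_X).
\end{equation}

For $s\in{\cal P}$ the first inequality in (\ref{w}) gives
\begin{equation}\label{Q}
-\re W_X(s)\le Q_X(s):=\frac N4\Tr(\Ga(s)\beta)^2
=\frac12\sum_{j,k\in X}s_{jk}^2\,(\tau_j,\Pi\tau_k).
\end{equation}
The form $Q_X$ is not small when $N$ is large. The next lemma shows that the
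Gaussian measure nevertheless controls it, with room to spare.

\st{Lemma 2} There is $q>1$, independent of $N,\La,R$, such that\\
a) $\E\,e^{qQ_X(s)}\le e^{c|X|}$ for all finite $X$ and all $s\in{\cal P}$,\\
b) $\E\,|e^{-W(\tau_J)}|^q\le e^{c\min(|J|,|\La|)}$ for all $J\subset\Z^2$.

\pf Put $\gamma=\|\Pi\|/(1+\|\Pi\|)<1$ and $q=\gamma^{-1/2}$. Since
$H\ge1+\chi\Pi\chi\ge\gamma^{-1}\chi\Pi\chi$, the operator
$M_0=H^{-1/2}\chi\Pi\chi H^{-1/2}$ satisfies $0\le M_0\le\gamma$. We have
\[
Q_X(s)=\tfrac12(\zeta,M\zeta),\qquad M=\sum_{j,k\in X}s_{jk}^2\,1_jM_01_k .
\]
By Schur's product theorem $(s_{jk}^2)$ is positive semidefinite, so
$s_{jk}^2=\sum_\nu e_\nu(j)e_\nu(k)$ with real $e_\nu$. With
$F_\nu=\sum_{j\in X}e_\nu(j)1_j$ we get $M=\sum_\nu F_\nu M_0F_\nu$ and
$\sum_\nu F_\nu^2\le1$. Hence $0\le M\le\gamma$. By Lemma 1b),
\[
\Tr M=\sum_{j\in X}\E(\tau_j,\Pi\tau_j)
\le c\sum_{j\in X}\int_\La e^{-10\mu|\xi-j|}d\xi\le c\min(|X|,|\La|).
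\]
Since $q\gamma<1$, we have $\E e^{qQ_X(s)}=\det(1-qM)^{-1/2}\le e^{c\Tr M}$. This
proves a). For b) use (\ref{w}) and the same argument with $M=1_JM_01_J$, where
$1_J=\sum_{j\in J}1_j$. \qed

We turn to complex interpolation parameters. Put
\[
r=N^{1/8},\qquad \Sigma=\sum_{j\in X}z_j^2\ \ge|X|,\qquad z_*=1,
\]
and define $d_{jk}=|j-k|$ and $d_{*j}=d_{j*}=\min(|j-x|,|j-y|)$ for $j,k\in\Z^2$.
We call a complex symmetric matrix $\alpha$ with zero diagonal {\it admissible} if
\begin{equation}\label{radii}
|\alpha_{jk}|\le\frac{r\,e^{\mu d_{jk}}}{z_jz_k}\qquad(j\ne k\in X_*).
\end{equation}

\st{Lemma 3} Let $N$ be large and $s\in{\cal P}$. Then $1+i\Ga(s+\alpha)\beta$ is
invertible for all admissible $\alpha$. Thus $W_X$ and $G_X$ continue analytically
to this polydisc around $s$, and there
\[
|W_X(s+\alpha)-W_X(s)|\le c\,\Sigma/r .
\]

\pf Write $\Ga=\Ga(s)$, $D=\Ga(\alpha)$ and $\Ga_t=\Ga+tD$ for $0\le t\le1$. By
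(\ref{block}), the blocks of $\Ga$ and of $zDz$ have Hilbert--Schmidt norms at most
$ce^{-2\mu|j-k|}$ and $cre^{-\mu|j-k|}$ respectively. Also $z\ge1$ and
$|\beta|\le gz$. Summing over rows and columns gives
\begin{equation}\label{norms}
\|\Ga\|\le c,\quad \|zDz\|\le cr,\quad
\|\beta D\beta\|_2\le cg^2r\sqrt\Sigma,\quad \|\Ga_t\beta\|_2\le cgr\sqrt\Sigma .
\end{equation}
Let $V_t=(1+i\Ga_t\beta)^{-1}\Ga_t$. At $t=0$ we have
$V_0=\Ga^{1/2}(1+i\Ga^{1/2}\beta\Ga^{1/2})^{-1}\Ga^{1/2}$, so $\|V_0\|\le c$.
Therefore
\[
D':=(1+i\Ga\beta)^{-1}D=D-iV_0\beta D
\]
satisfies $\|D'z\|\le cr$, and $\|D'\beta\|\le cgr\le1/2$ for $N$ large. It follows
that $1+i\Ga_t\beta=(1+i\Ga\beta)(1+itD'\beta)$ is invertible, and that
\[
V_t=(1+itD'\beta)^{-1}(V_0+tD'),\qquad \|V_t\|\le cr .
\]
The derivative of $\log{\det}_3(1+L)$ is $\Tr[\dot L\,L^2(1+L)^{-1}]$. With
$L=i\Ga_t\beta$ and (\ref{norms}) this yields
\[
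\Big|\frac d{dt}W_X(s+t\alpha)\Big|
=\frac N2\,\big|\Tr[\beta D\beta\cdot\Ga_t\beta\cdot V_t]\big|
\le cNg^3r^3\,\Sigma\le c\,\Sigma/r .
\]
Integration over $t$ completes the proof. \qed

For the decay in $x-y$ we use Carleman's inequality [8]: if $L$ is trace class and
$1+L$ is invertible, then
\begin{equation}\label{carl}
\|(1+L)^{-1}\|\;|{\det}_2(1+L)|\le e^{\frac12(1+\|L\|_2^2)} .
\end{equation}
We recall the proof. Let $t_\nu$ be the eigenvalues of $(1+L)^*(1+L)$. Then
$\sum_\nu(t_\nu-1)=2\re\Tr L+\|L\|_2^2$, so that
$|{\det}_2(1+L)|^2=e^{\|L\|_2^2}\prod_\nu t_\nu e^{1-t_\nu}$. Every factor is at
most $\min(1,et_\nu)$, and $\inf_\nu t_\nu=\|(1+L)^{-1}\|^{-2}$.

\st{Lemma 4} Under the assumptions of Lemma 3,
\[
|G_X(s+\alpha)|\le c\,e^{c\Sigma/r}\,e^{-m'|x-y|}.
\]

\pf Choose $a$ with $|a|=m'$ and $a(x-y)=m'|x-y|$. Multiplication by $e^{a\xi}$ is
bounded and invertible on $L^2(\La)$, and it commutes with $\theta_j$ and
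$\beta_j$. Conjugating with it in (\ref{GX}) gives
\[
e^{m'|x-y|}\,G_X(s+\alpha)=C^a(x-y)-i\big(u^a,\beta(1+L)^{-1}u'^a\big),
\qquad L=i\Ga^a(s+\alpha)\beta .
\]
The superscript $a$ means that $C$ is replaced by $C^a$, and $u^a,u'^a$ are taken
at $s+\alpha$. By (\ref{block}) and (\ref{radii}),
\[
\|L\|_2\le cgr\sqrt\Sigma,\qquad \|\beta u^a\|\le cgr\sqrt\Sigma,\qquad
\|u'^a\|\le cr\sqrt\Sigma .
\]
The operator $L$ is similar to $i\Ga(s+\alpha)\beta$, so it has the same
determinant. Use Lemma 3, (\ref{Q}), and the bound $Q_X(s)\le c\Sigma$, which holds
by (\ref{block}). We get
\[
|{\det}_3(1+L)|=e^{\frac2N\re W_X(s+\alpha)}\ge e^{-c\Sigma/N}.
\]
Since $|{\det}_2(1+L)|\ge|{\det}_3(1+L)|\,e^{-\|L\|_2^2/2}$, inequality
(\ref{carl}) gives
\[
\|(1+L)^{-1}\|\le c\,e^{\|L\|_2^2+c\Sigma/N}\le c\,e^{c\Sigma/r}.
\]
Finally $|C^a(x-y)|\le c$, and
$\|\beta u^a\|\,\|u'^a\|\le cgr^2\Sigma\le c\Sigma/r\le e^{c\Sigma/r}$. \qed

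\section{The Expansion, Proof of Mass Generation}

\subsection{The Forest Formula}

Let $F(s)$ be a function of the off-diagonal entries of a symmetric matrix indexed
by a finite set $I$, smooth near ${\cal P}$. The formula of Brydges and Kennedy
[2], in the form of Abdesselam and Rivasseau [3], states that
\begin{equation}\label{forest}
F({\bf1})=\sum_{\cal F}\int_{[0,1]^{\cal F}}dh\;
(\partial_{\cal F}F)\big(s^{\cal F}(h)\big),\qquad
\partial_{\cal F}=\prod_{l\in{\cal F}}\frac\partial{\partial s_l}.
\end{equation}
The sum is over all forests on $I$, including the one without links. For $j\ne k$
the entry $s^{\cal F}_{jk}(h)$ is the minimum of the $h_l$ on the path from $j$ to
$k$ in ${\cal F}$, and it is $0$ if there is no such path. The diagonal entries are
$1$. This matrix lies in ${\cal P}$: it is the average over $t\in[0,1]$ of the
indicator matrices of the equivalence relations ``connected by links with
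$h_l\ge t$''. So only the behaviour of $F$ near ${\cal P}$ matters.

\subsection{Polymer Amplitudes and Factorization}

For $J\subset\Z^2$ put
\[
Z(J)=\E\,e^{-W(\tau_J)},\qquad Z_*(J)=\E\,G(\tau_J)e^{-W(\tau_J)},
\]
so that $S_2^{\La,R}(x,y)=Z_*(\Z^2)/Z(\Z^2)$. For finite $X$ define the amplitudes
\begin{align*}
b(X)&=\sum_{T\text{ tree on }X}\int dh\;\E\,(\partial_Te^{-W_X})(s^T(h))
\;-\;\delta_{|X|,1}\qquad(X\ne\emptyset),\\
b_*(X)&=\sum_{T\text{ tree on }X_*}\int dh\;\E\,\big(\partial_T(G_Xe^{-W_X})\big)(s^T(h)).
\end{align*}
In particular $b(\{j\})=Z(\{j\})-1$ and $b_*(\emptyset)=C(x-y)$. The integrals
converge absolutely by (\ref{tree}) below.

Let $J$ be finite. In view of (\ref{one}) we apply (\ref{forest}) to $e^{-W_J}$
with $I=J$, and to $G_Je^{-W_J}$ with $I=J_*$. The term of a forest involves only
matrices $s$ which are block diagonal with respect to its trees. For such $s$,
$W_J$ is the sum of the $W_X$ over the blocks, and $G_J$ depends only on the block
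containing $*$. Different blocks involve different $\tau_j$, so they are
independent. Hence
\begin{equation}\label{poly}
Z(J)=\sum_{\{X_1,\dots,X_n\}}\ \prod_{i=1}^nb(X_i),\qquad
Z_*(J)=\sum_{X\subset J}b_*(X)\,Z(J\setminus X).
\end{equation}
The first sum is over families of disjoint nonempty subsets of $J$, the empty
family included.

\subsection{The Convergence Criterion and the Polymer Equations}

The following bound is proved in Section 4.4.

\st{Proposition 5} For $N$ large there are majorants $\bar b(X)\ge|b(X)|$ and
$\bar b_*(X)\ge|b_*(X)|$, independent of $\La$ and $R$, such that
\[
\sup_j\sum_{X\ni j}2^{|X|}\,\bar b(X)\le\frac cr\le\frac12,\qquad
\sum_{X\ne\emptyset}2^{|X|}\,\bar b_*(X)\le\frac cr\,e^{-m'|x-y|}.
\]

Given this, we can divide by the partition function as in [9]. Fix an enumeration
of $\Z^2$. For finite $X\ne\emptyset$ with first element $j$, consider the equation
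\begin{equation}\label{KS}
\rho(X)=\rho(X\setminus\{j\})-\sum_{Y:\;Y\cap X=\{j\}}b(Y)\,\rho(X\cup Y).
\end{equation}
Put $\|\rho\|=\sup_X2^{-|X|}|\rho(X)|$. If $|b|\le\bar b$, the right hand side of
(\ref{KS}) is at most $(\frac12+\frac14)2^{|X|}\|\rho\|$ in modulus. Thus every
solution of finite norm satisfies
\begin{equation}\label{uniq}
\|\rho\|=|\rho(\emptyset)| .
\end{equation}
By linearity such a solution is determined by $\rho(\emptyset)$.

\st{Lemma 6} For $N$ large, $Z(\Z^2)\ne0$. The function
$\rho(X)=Z(\Z^2\setminus X)/Z(\Z^2)$ solves (\ref{KS}), it satisfies
$|\rho(X)|\le2^{|X|}$, and
\begin{equation}\label{series}
S_2^{\La,R}(x,y)=C(x-y)+\sum_{X\ne\emptyset}b_*(X)\,\rho(X).
\end{equation}

\pf Let $J$ be finite. In the first sum of (\ref{poly}), distinguish whether $j$
belongs to one of the $X_i$. This gives
\[
Z\big(J\setminus(X\setminus\{j\})\big)=Z(J\setminus X)
+\sum_{Y\subset J,\ Y\cap X=\{j\}}b(Y)\,Z\big(J\setminus(X\cup Y)\big).
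\]
At fixed $\La$, the field $\tau_J$ is continuous in $L^1$ under monotone limits of
$J$, almost surely. By Lemma 2b) the weights $e^{-W(\tau_J)}$ are uniformly
integrable. So $Z(J)$ and $Z_*(J)$ are bounded, and continuous under monotone
limits. By Proposition 5 we may therefore let $J\uparrow\Z^2$ in the last identity
and in the second identity of (\ref{poly}).

It follows that $X\mapsto Z(\Z^2\setminus X)$ is a bounded solution of (\ref{KS}).
It is not identically zero, since it tends to $Z(\emptyset)=1$ as $X\uparrow\Z^2$.
By (\ref{uniq}) its value $Z(\Z^2)$ at $X=\emptyset$ is nonzero. Division by this
value gives the remaining statements. \qed

\subsection{Bounds on the Derivatives}

We prove Proposition 5. Let $T$ be a tree on $X$ with at least one link, let $n_j$
be the degree of $j$ in $T$, and let $s=s^T(h)$. Cauchy's estimate on the polydisc
(\ref{radii}), together with Lemma 3 and (\ref{Q}), gives
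\[
|\partial_Te^{-W_X}(s)|\le e^{Q_X(s)}\ \prod_{l\in T}\frac{e^{-\mu d_l}}r\
\prod_{j\in X}z_j^{n_j}\,e^{cz_j^2/r}.
\]
We use $z_j^{n_j}\le n_j!\,e^{z_j}$ and H\"older's inequality, with the exponent
$q$ of Lemma 2 and its conjugate $q'$. The $z_j$ are independent, and by (\ref{z})
we have $\E\exp(q'(z_j+cz_j^2/r))\le c$ for $N$ large. Hence
\begin{equation}\label{tree}
\E\,|\partial_Te^{-W_X}(s)|\le c^{|X|}\prod_{l\in T}\frac{e^{-\mu d_l}}r\
\prod_{j\in X}n_j!\ .
\end{equation}
By Lemma 4 the same bound, multiplied by $ce^{-m'|x-y|}$, holds for
$\partial_T(G_Xe^{-W_X})$ and trees $T$ on $X_*$. The sums of these bounds over
$T$ define $\bar b(X)$ for $|X|\geq2$, and $\bar b_*(X)$ for $X\neq\emptyset$.

Now fix the root, which is a given $j\in\Z^2$ in the first case and $*$ in the
second. Consider the terms with $n\ge1$ further vertices. We label these vertices,
at the price of a factor $1/n!$. For a given labelled tree we sum over their
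positions, starting from the leaves. This gives at most $c^n$, uniformly in $x,y$.

By Cayley's formula there are $(n-1)!/\prod_i(n_i-1)!$ trees on $n+1$ labelled
vertices with degrees $n_0,\dots,n_n$. There are at most $4^n$ degree sequences,
and $\prod_in_i\le2^{\sum_i(n_i-1)}\le2^n$. Thus
$\sum_T\prod_in_i!\le8^n\,n!$. The terms with $n$ further vertices therefore
contribute at most $(c/r)^n$ to the first sum of Proposition 5, and at most
$(c/r)^ne^{-m'|x-y|}$ to the second. For $N$ large we can sum over $n\ge1$.

It remains to bound $b(\{j\})$. By (\ref{w}) we have
$|W(\tau_j)|\le cNg^3z_j^3$. With (\ref{Q}), Lemma 2a) and (\ref{z}) we obtain
\[
|b(\{j\})|\le\E\,|W(\tau_j)|\,e^{Q_{\{j\}}}\le cN^{-1/2}=:\bar b(\{j\}).
\]
This proves Proposition 5. \qed

\subsection{Thermodynamic Limit and Exponential Decay}

\st{Theorem} Let $0<\lambda\le\pi$ and $K>0$, let $f$ be as in UV2, and let $m$
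solve the gap equation (\ref{gap}). Let $m'=m$, or more generally $0\le m'<m_*$.
There are constants $N_0$ and $c$, depending only on $\lambda,K,f,m'$, such that
for all $N\ge N_0$ and $x,y\in\R^2$ the following holds.\\
a) The limits
\[
S_2^{\La,\infty}(x,y)=\lim_{R\to\infty}S_2^{\La,R}(x,y),\qquad
S_2(x,y)=\lim_{\La\uparrow\R^2}S_2^{\La,R}(x,y)
\]
exist. The second limit is uniform in $R\in[0,\infty]$ and does not depend on
$R$.\\
b) The infinite volume two-point function satisfies
\[
|S_2(x,y)|\le c\,e^{-m'|x-y|},\qquad
|S_2(x,y)-C(x-y)|\le c\,N^{-1/8}\,e^{-m'|x-y|},
\]
and so does every $S_2^{\La,R}$.

\medskip\noindent
{\sl Remark:} The choice $m'=m$ contains the theorem of [1]. As in that theorem,
$\lambda$ is fixed and $N$ is sufficiently large. We have not tracked the growth of
$N_0$ as $\lambda\to0$, which is discussed in the introduction of [1].

\pf For finite $\La$ and $R$, the bounds in b) follow from Lemma 6, Proposition 5
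and Lemma 1a). They pass to limits, so it remains to prove a).

Take a sequence $(\La_n,R_n)$ of either of the two kinds in Lemma 1c), and use the
same white noise for all $n$. By Lemma 1b), c) and dominated convergence, each
$\tau_j$ converges in the norm $\E\|\cdot\|_{L^1}$. The functions $W$ and $G$ are
continuous, and $G$ is bounded. For finite $J$, Lemma 2b) gives uniform
integrability of $e^{-W(\tau_J)}$ along the sequence. Hence $Z(J)$ and $Z_*(J)$
converge for every finite $J$.

By induction on $|X|$, the identities (\ref{poly}) express $b(X)$ and $b_*(X)$ as
polynomials in the $Z(J)$ and $Z_*(J)$ with $J\subset X$. So all amplitudes
converge, and they are dominated by $\bar b$ and $\bar b_*$.

The functions $\rho$ of Lemma 6 satisfy $|\rho(X)|\le2^{|X|}$, so every subsequence
has a further subsequence which converges pointwise. By dominated convergence its
limit solves (\ref{KS}) with the limiting amplitudes, and has $\rho(\emptyset)=1$.
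By (\ref{uniq}) there is only one such solution of finite norm. Thus $\rho(X)$
converges for every $X$. By dominated convergence again, the series (\ref{series})
converges to the corresponding series with the limiting amplitudes.

For sequences of the first kind this proves the existence of $S_2^{\La,\infty}$.
For sequences of the second kind the limit of $\tau_j$ is
$(v+\Pi)^{-1/2}1_j\zeta$, whatever the $R_n$ are. So the limit of
$S_2^{\La_n,R_n}(x,y)$ is the same for all such sequences. This is uniform
convergence in $R\in[0,\infty)$, and it extends to $R=\infty$ by the first limit.
\qed

\bigskip\noindent{\bf References}
\begin{itemize}
\item[{[1]}] Ch.~Kopper: Mass generation in the large $N$-nonlinear
$\sigma$-model, Commun.\ Math.\ Phys.\ {\bf 202} (1999) 89--126,
arXiv:math-ph/9902020.
\item[{[2]}] D.~Brydges, T.~Kennedy: Mayer expansions and the Hamilton--Jacobi
equation, J.\ Stat.\ Phys.\ {\bf 48} (1987) 19--49.
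\item[{[3]}] A.~Abdesselam, V.~Rivasseau: Trees, forests and jungles: a botanical
garden for cluster expansions, in: Constructive Physics, Lecture Notes in Physics
{\bf 446}, Springer 1995.
\item[{[4]}] J.~Dimock: The renormalization group according to Balaban, I. Small
fields, Rev.\ Math.\ Phys.\ {\bf 25} (2013) 1330010.
\item[{[5]}] J.~Magnen, V.~Rivasseau: Constructive $\phi^4$ field theory without
tears, Ann.\ Henri Poincar\'e {\bf 9} (2008) 403--424, arXiv:0706.2457.
\item[{[6]}] A.~Abdesselam, A.~Procacci, B.~Scoppola: Clustering bounds on
$n$-point correlations for unbounded spin systems, J.\ Stat.\ Phys.\ {\bf 136}
(2009) 405--452, arXiv:0901.4756.
\item[{[7]}] J.-M.~Combes, L.~Thomas: Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, Commun.\ Math.\ Phys.\ {\bf 34} (1973)
251--270.
\item[{[8]}] T.~Carleman: Zur Theorie der linearen Integralgleichungen, Math.\ Z.\
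{\bf 9} (1921) 196--217.
\item[{[9]}] C.~Gruber, H.~Kunz: General properties of polymer systems, Commun.\
Math.\ Phys.\ {\bf 22} (1971) 133--161.
\item[{[10]}] B.~Simon: Trace Ideals and their Applications, Cambridge University
Press 1979.
\item[{[11]}] A.~Kupiainen: On the $1/n$ expansion, Commun.\ Math.\ Phys.\
{\bf 73} (1980) 273--294.
\item[{[12]}] K.~R.~Ito, H.~Tamura: $N$ dependence of upper bounds of critical
temperatures of 2D $O(N)$ spin models, Commun.\ Math.\ Phys.\ {\bf 202} (1999)
127--168.
\item[{[13]}] OpenAI: Exponential decay in two-dimensional classical $O(n)$ models,
preprint, September 2026, github.com/openai/math.
\item[{[14]}] J.~Ding, F.~Huang, P.~Yang: Exponential decay for the two-dimensional
Heisenberg model, arXiv:2611.04908.
\item[{[15]}] R.~Li: A short proof of exponential decay in two-dimensional $O(N)$
models, arXiv:2612.44513.
\item[{[16]}] M.~G.~Delgadino, S.~A.~Smith: Mass generation for the two dimensional
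$O(N)$ linear sigma model in the large $N$ limit, arXiv:2601.19630.
\end{itemize}
\end{document}
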